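\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\KRS}{KRS}
\newcommand{\Rees}{\mathcal R}
\newcommand{\lex}{\mathrm{lex}}
\let\phi=\varphi
\numberwithin{equation}{section}

\title{Superstandard tableaux without the straightening law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget, Bruns and Conca proved that the superstandard bitableaux of a
given shape are a Gr\"obner basis of a product of ideals of maximal
minors, and that this product has a linear resolution. We give a short
proof over an arbitrary field. A change of coordinates yields linear
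inequalities for the exponents of an initial monomial, and a formula
turns every solution of these inequalities into a standard tableau.
The resolution is linear because the initial ideal has linear quotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=K[X]$ be the polynomial ring over a field $K$ in the entries of
a generic $m\times n$ matrix $X=(x_{ij})$. For $1\le t\le\min(m,n)$ let
$X_t$ consist of the top $t$ rows of $X$, and let $J_t\subset R$ be the
ideal of maximal minors of $X_t$. A \emph{shape} is a sequence
$S=s_1,\dots,s_v$ with $\min(m,n)\ge s_1\ge\dots\ge s_v\ge1$. The ideal
$J_S=J_{s_1}\cdots J_{s_v}$ is generated by products of $v$ minors, and
such a product is a \emph{superstandard bitableau} of shape $S$ if its
column indices form a standard tableau. A monomial order is
\emph{diagonal} if it selects the main diagonal of every minor.

The purpose of this note is a simple proof of the main theorem of
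Berget, Bruns and Conca \cite{BBC}.

\begin{theorem*}
Let $S$ be a shape.
\begin{enumerate}
\item For every diagonal monomial order, the superstandard bitableaux
of shape $S$ are a Gr\"obner basis of $J_S$.
\item The minimal free resolution of $J_S$ is linear.
\end{enumerate}
\end{theorem*}

In \cite{BBC} statement (1) is derived from the straightening law, once
through a refinement of the Knuth--Robinson--Schensted correspondence
(KRS) and once by lifting the relations of a toric algebra. For (2) it
is shown there that the multi-Rees algebra of the $J_t$ is Koszul,
after which a theorem of Blum applies. The later extension to
``northeast'' ideals by Bruns and Conca \cite{BC2} uses (1), as well as
Conca's theorem on powers \cite{Co}, and again obtains linear
resolutions from Blum's theorem.

Our proof uses none of these tools. Statement (1) is the combination of
two lemmas, proved from the definitions in Sections~\ref{SectCoord}
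and~\ref{SectCuts}. We do not assume that the maximal minors are a
Gr\"obner basis, or that $J_t$ is prime. Statement (2) follows in
Section~\ref{SectLin} by comparing two tableaux at the first place
where they differ; it needs only two textbook facts on free
resolutions. Section~\ref{SectRees} is a supplement. It shows that the
results of \cite{BBC} on the multi-Rees algebra follow from the same
three lemmas.

Several ideas come from earlier work. Enclosing $\ini(J_S)$ between a
product and an intersection is the strategy of \cite[Section~3]{BC2}.
The conclusion of Lemma~\ref{bound} is known: it belongs to the
comparison of initial ideals and symbolic powers in
\cite[Section~7]{BC1} and \cite{Sul}. The direct proof given here
starts from the classical device of inverting a minor \cite{BV}.
Lemma~\ref{flow} is of max-flow min-cut type, and its rectangular case
is contained in \cite[Prop.~7.2]{BC1}. We read off the flow from a
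distance function, as one does in planar networks \cite{Ha}, and this
settles all shapes at once. Conca and Herzog \cite{CH} used linear
quotients of initial ideals for products of Hankel determinantal
ideals. For $v=1$ the colon ideals of Section~\ref{SectLin} are
computed in \cite[Lemma~2.2]{BGS}, and a similar exchange argument for
powers occurs in \cite[Theorem~2.2]{EHM}.

\section{A change of coordinates}\label{SectCoord}

We fix a diagonal monomial order $\prec$, and write $\ini$ for initial
monomials and initial ideals with respect to it. The exponent of
$x_{ij}$ in a monomial $w$ is denoted by $w_{ij}$.

Let $1\le t\le\min(m,n)$, and let $C\subset\{1,\dots,n\}$ have $t-1$
elements. For $j\notin C$ let
$$
r_C(j)=1+\#\{c\in C: c<j\}
$$
be the position of $j$ in $C\cup\{j\}$. The variables $x_{r_C(j),j}$,
$j\notin C$, form the \emph{cut} defined by $C$. For $t=3$, $n=7$ and
$C=\{3,5\}$ it occupies the marked positions of $X_3$:
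$$
\begin{pmatrix}
\bullet&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\bullet&\bullet
\end{pmatrix}.
$$
Let $P_C$ be the ideal generated by the cut, and set
$$
\deg_C(w)=\sum_{j\notin C}w_{r_C(j),j}.
$$
Thus a monomial $w$ lies in $P_C^e$ if and only if $\deg_C(w)\ge e$.

\begin{lemma}\label{bound}
If $|C|=t-1$ and $0\ne f\in J_t^e$, then $\deg_C(\ini(f))\ge e$.
\end{lemma}

\begin{proof}
Let $A=K[x_{ij}:j\in C]$, let $F$ be its field of fractions, and let
$B=F[x_{ij}:j\notin C]\supset R$. For $j=1,\dots,n$ let $g_j$ be the
determinant formed by the columns $C$ of $X_t$, followed by column $j$.
Expansion along the last column gives
$$
g_j=h_1x_{1j}+\dots+h_tx_{tj}
$$
with nonzero $h_i\in A$ that do not depend on $j$. If we replace the
last row of $X_t$ by $(g_1,\dots,g_n)$, every maximal minor is
multiplied by $h_t$. Since $g_j=0$ for $j\in C$, it follows that
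\begin{equation}\label{ci}
h_tJ_t\subset(g_j:j\notin C).
\end{equation}

Let $\phi$ be the $F$-algebra endomorphism of $B$ that sends
$x_{r_C(j),j}$ to $g_j$ for $j\notin C$ and fixes the other variables.
It is an invertible linear substitution in each column, hence an
automorphism. By \eqref{ci} we have $J_t\subset\phi(P_CB)$, so that
$f\in\phi(P_C^eB)$. In other words,
$$
f=\sum_\mu q_\mu\,\phi(\mu),\qquad 0\ne q_\mu\in F,
$$
where the $\mu$ are distinct monomials in the $x_{ij}$, $j\notin C$,
and $\deg_C(\mu)\ge e$. Multiplying $f$ by a nonzero element of $A$
does not change $\deg_C(\ini(f))$. So we may assume that all $q_\mu$
lie in $A$.

For $j\notin C$ the polynomial $g_j$ is, up to sign, the minor of $X_t$
with columns $C\cup\{j\}$. As the order is diagonal, $\ini(g_j)$ is
$x_{r_C(j),j}$ times a monomial of $A$. Therefore
$\ini(q_\mu\phi(\mu))$ is $\mu$ times a monomial of $A$. These initial
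monomials are pairwise distinct, so $\ini(f)$ is one of them, and
$\deg_C(\ini(f))=\deg_C(\mu)\ge e$ for the corresponding $\mu$.
\end{proof}

\section{Minimal cuts}\label{SectCuts}

A \emph{tableau} of shape $S$ is an array $T=(a_{kt})$, $1\le k\le v$,
$1\le t\le s_k$, with entries in $\{1,\dots,n\}$ and strictly
increasing rows. It is \emph{standard} if its columns are weakly
increasing. Column $t$ has length
$$
e_t=\#\{k:s_k\ge t\}.
$$
We write $[a_1\dots a_s]$ for the minor of $X_s$ with columns
$a_1<\dots<a_s$, and set
$$
[T]=\prod_{k=1}^v[a_{k1}\dots a_{ks_k}],\qquad
\diag(T)=\ini([T])=\prod_{k,t}x_{t,a_{kt}}.
$$
The superstandard bitableaux of shape $S$ are the products $[T]$ with
$T$ standard. Note that the exponent of $x_{tp}$ in $\diag(T)$ is the
number of entries $p$ in column $t$ of $T$.

Given a monomial $w$, we look for a tableau $T$ such that $\diag(T)$
divides $w$. For $1\le t\le s_1$ and $t-1\le p\le n$ we take the
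minimal weight of a cut of the first $p$ columns:
$$
\lambda_t(p)=\min\Bigl\{\sum_{j\le p,\ j\notin C}w_{r_C(j),j}\ :\
C\subset\{1,\dots,p\},\ |C|=t-1\Bigr\}.
$$
Then $\lambda_t(t-1)=0$, and for $p\ge t$ one has
\begin{align}
\lambda_t(p)&\le\lambda_t(p-1)+w_{tp},\label{keep}\\
\lambda_t(p)&\le\lambda_{t-1}(p-1)\qquad\text{if }t\ge2.\label{add}
\end{align}
Indeed, take a set $C$ that attains the minimum on the right hand side.
For \eqref{keep} use the same set on the left, and for \eqref{add} use
$C\cup\{p\}$.

\begin{example}
For $m=3$, $n=5$ and $w=x_{11}x_{13}x_{22}^2x_{24}x_{32}x_{35}$ the
values are
$$
\begin{array}{c|cccccc}
p&0&1&2&3&4&5\\ \hline
\lambda_1&0&\mathbf1&1&\mathbf2&2&2\\
\lambda_2&&0&\mathbf1&1&\mathbf2&2\\
\lambda_3&&&0&0&0&\mathbf1
\end{array}
$$
The value $1$ is first reached at $p=1,2,5$, and the value $2$ at
$p=3,4$. These are the rows of a standard tableau $T$ of shape $3,2$,
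and $\diag(T)=x_{11}x_{22}x_{35}\cdot x_{13}x_{24}$ divides $w$.
\end{example}

\begin{lemma}\label{flow}
Let $w$ be a monomial such that $\deg_C(w)\ge e_t$ whenever
$1\le t\le s_1$ and $|C|=t-1$. Then
$$
a_{kt}=\min\{p:\lambda_t(p)\ge k\},\qquad 1\le t\le s_1,\quad
1\le k\le e_t,
$$
defines a standard tableau $T$ of shape $S$, and $\diag(T)$ divides $w$.
\end{lemma}

\begin{proof}
The hypothesis says that $\lambda_t(n)\ge e_t$. So the $a_{kt}$ exist,
and they increase weakly with $k$. If $a_{kt}=p$, then $p\ge t$ and
$$
\lambda_t(p-1)<k\le\lambda_t(p).
$$
For $t\ge2$ we get $\lambda_{t-1}(p-1)\ge k$ from \eqref{add}, whence
$a_{k,t-1}<a_{kt}$. Thus $T$ is a standard tableau. By \eqref{keep}, for
given $t$ and $p$ at most $w_{tp}$ integers $k$ satisfy the displayed
inequalities. Therefore $\diag(T)$ divides $w$.
\end{proof}

\begin{theorem}\label{GB}
For every shape $S$ the following hold, with $t$ ranging over
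$1,\dots,s_1$.
\begin{enumerate}
\item The superstandard bitableaux of shape $S$ are a Gr\"obner basis
of $J_S$.
\item $\ini(J_S)=\prod_k\ini(J_{s_k})=\bigcap_t\ini(J_t)^{e_t}
=\bigcap_t\ini(J_t^{e_t})=\bigcap_t\bigcap_{|C|=t-1}P_C^{e_t}$.
\item $J_S=\bigcap_tJ_t^{e_t}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Laplace expansion gives $J_s\subset J_t$ for $s\ge t$, and so
$J_S\subset J_t^{e_t}$. Let $D$ be the ideal generated by the monomials
$\diag(T)$, $T$ standard of shape $S$. Then
$$
D\subset\ini(J_S)\subset\ini\Bigl(\bigcap_tJ_t^{e_t}\Bigr)
\subset\bigcap_t\ini(J_t^{e_t})
\subset\bigcap_t\bigcap_{|C|=t-1}P_C^{e_t}\subset D,
$$
where the last two inclusions are Lemmas~\ref{bound} and~\ref{flow}.
Hence all these ideals coincide. This proves (1), and also (3), because
nested ideals with the same initial ideal are equal. For (2) it remains
to note that
\[
D\subset\prod_k\ini(J_{s_k})\subset\bigcap_t\ini(J_t)^{e_t}
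\subset\bigcap_t\ini(J_t^{e_t}).\qedhere
\]
\end{proof}

An index $t$ that does not occur in $S$ can be omitted from the
intersections, since then $e_t=e_{t+1}$. This gives the form in which
they appear in \cite{BBC}.

\section{Linear quotients}\label{SectLin}

We need two general facts.
\begin{itemize}
\item[(a)] If $u_1,\dots,u_N$ are distinct monomials of the same degree
and each colon ideal $(u_1,\dots,u_{i-1}):u_i$ is generated by
variables, then $(u_1,\dots,u_N)$ has a linear resolution
\cite[Lemma~4.1]{CH}.
\item[(b)] The graded Betti numbers of a homogeneous ideal are at most
those of its initial ideal \cite[Theorem~8.29]{MS}.
\end{itemize}

Let $>_\lex$ be the lexicographic order with
$x_{11}>\dots>x_{1n}>x_{21}>\dots>x_{mn}$. We call the variable
$x_{tj}$ a \emph{gap} of a tableau $T=(a_{kt})$ if
$$
a_{k,t-1}<j<a_{kt}
$$
for some $k\le e_t$, where $a_{k0}=0$.

\begin{lemma}\label{gap}
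Let $T$ and $U$ be distinct standard tableaux of shape $S$. Then
$\diag(T)\ne\diag(U)$. If $\diag(U)>_\lex\diag(T)$, then some gap of
$T$ has a larger exponent in $\diag(U)$ than in $\diag(T)$.
\end{lemma}

\begin{proof}
Let $t$ be the first column in which $T=(a_{kt})$ and $U=(b_{kt})$
differ, and let $k$ be minimal with $a_{kt}\ne b_{kt}$. Suppose that
$j=b_{kt}<a_{kt}$. In column $t$, the entries $\le j$ of $T$ and the
entries $<j$ of $U$ all lie above row $k$, where the two columns agree.
So $x_{tj}$ is the first variable whose exponents in the two monomials
differ, and its exponent is larger in $\diag(U)$. It is a gap of $T$,
because $a_{k,t-1}=b_{k,t-1}<j<a_{kt}$. If instead $b_{kt}>a_{kt}$,
then $\diag(T)>_\lex\diag(U)$ by symmetry.
\end{proof}

\begin{theorem}\label{linear}
The ideals $\ini(J_S)$ and $J_S$ have linear resolutions.
\end{theorem}

\begin{proof}
By Theorem~\ref{GB}, $\ini(J_S)$ is generated by the monomials
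$\diag(T)$, $T$ standard of shape $S$. List them as
$u_1>_\lex\dots>_\lex u_N$, and let $u_i=\diag(T)$. In view of (a) and
(b) it suffices to show that $L=(u_1,\dots,u_{i-1}):u_i$ is generated
by the gaps of $T$.

The monomials $u_l/\gcd(u_l,u_i)$, $l<i$, generate $L$, and by
Lemma~\ref{gap} each of them is divisible by a gap of $T$. Conversely,
let $a_{k,t-1}<j<a_{kt}$. Replacing the entry $a_{kt}$ of $T$ by $j$,
we obtain a tableau $T'$ of shape $S$, not necessarily standard. The
monomial $\diag(T')$ lies in $\ini(J_S)$ and has the degree of the
generators, so it equals some $u_l$. It divides $x_{tj}u_i$, and
$u_l>_\lex u_i$. Hence $x_{tj}\in L$.
\end{proof}

The theorem of the introduction is now proved.

\section{The multi-Rees algebra}\label{SectRees}

Let $\ell=\min(m,n)$, take new variables $y_1,\dots,y_\ell$, and extend
$\prec$ to a monomial order on $R[y_1,\dots,y_\ell]$. With
$y_S=y_{s_1}\cdots y_{s_v}$, the multi-Rees algebra and its initial
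algebra are
$$
\Rees=R[J_1y_1,\dots,J_\ell y_\ell]=\bigoplus_SJ_S\,y_S,\qquad
\ini(\Rees)=\bigoplus_S\ini(J_S)\,y_S,
$$
the empty shape being included. The assignment $\deg x_{ij}=1$,
$\deg y_t=1-t$ makes $\Rees$ a standard graded algebra. A subset of
$\Rees$ is a \emph{Sagbi basis} if its initial monomials generate the
$K$-algebra $\ini(\Rees)$. We use two further general facts.
\begin{itemize}
\item[(c)] A subalgebra of a polynomial ring whose initial algebra is
finitely generated and normal is itself normal and Cohen--Macaulay
\cite[Cor.~2.3]{CHV}.
\item[(d)] A standard graded algebra defined by a Gr\"obner basis of
quadrics is Koszul \cite[Theorem~6.7]{EH}.
\end{itemize}
Together with Theorems~\ref{GB} and~\ref{linear}, the next result gives
all of \cite[Theorem~4.7]{BBC}. The two substitutions in its proof are
the binomial relations of \cite[Prop.~4.4]{BBC}.

\begin{theorem}\leavevmode
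\begin{enumerate}
\item The $x_{ij}$ and the elements $[a_1\dots a_s]y_s$ are a Sagbi
basis of $\Rees$.
\item $\Rees$ is a normal Cohen--Macaulay domain.
\item $\Rees$ is defined by a Gr\"obner basis of quadrics, and hence is
Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is immediate from Theorem~\ref{GB}(1).

(2) By Theorem~\ref{GB}(2), a monomial
$wy_1^{d_1}\cdots y_\ell^{d_\ell}$ belongs to $\ini(\Rees)$ if and only
if $\deg_C(w)\ge d_t+\dots+d_\ell$ for all $t\le\ell$ and $|C|=t-1$.
These are homogeneous linear inequalities in the exponents. So
$\ini(\Rees)$ is the algebra of a normal affine monoid, and (c) applies.

(3) Order the rows $a=(a_1<\dots<a_s)$, $1\le s\le\ell$, partially by
setting $a\le b$ if $a$ placed above $b$ is a standard tableau. Take a
variable $z_a$ for each row, and define the $R$-algebra map
$\Psi:R[z]\to\Rees$ by $\Psi(z_a)=[a_1\dots a_s]y_s$. For a monomial $M$
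of $R[z]$ set $\Phi(M)=\ini(\Psi(M))$. We order the monomials $M$ by
comparing the $\Phi(M)$, and break ties by a degree reverse
lexicographic order in which $z_a<z_b$ for $a<b$ and all $z_a$ are
smaller than all $x_{ij}$. This is a monomial order.

Call $M$ \emph{reduced} if it has no factor $z_az_b$ with $a,b$
incomparable, and no factor $x_{tj}z_a$ with $a_{t-1}<j<a_t$. A reduced
monomial amounts to a standard tableau $T$, of shape $S$ say, and a
monomial $u\in R$ that is divisible by no gap of $T$. Its image under
$\Phi$ is $u\diag(T)y_S$. Lemma~\ref{gap} therefore shows that $\Phi$
is injective on reduced monomials. In particular, their images under
$\Psi$ are linearly independent.

If $M$ is not reduced, we can decrease it without changing $\Phi(M)$.
In the first case replace $z_az_b$ by $z_{a\wedge b}z_{a\vee b}$, where
the rows $a\wedge b<a,b<a\vee b$ arise by sorting the columns of the
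tableau with rows $a$ and $b$. In the second case replace $x_{tj}z_a$
by $x_{t,a_t}z_{a'}$, where $a'<a$ has $j$ in place of $a_t$. So the
least element of each nonempty fiber of $\Phi$ is its only reduced
element.

By (1), every monomial of $\ini(\Rees)$ is thus of the form $\Phi(M')$
with $M'$ reduced. Cancelling initial terms successively, we can write
any $\Psi(M)$ as a linear combination of elements $\Psi(M')$ with $M'$
reduced and $\Phi(M')\preceq\Phi(M)$. If $M$ is not reduced, then all
these $M'$ are smaller than $M$, and $M$ lies in the initial ideal of
$\Ker\Psi$. Since the reduced monomials are linearly independent modulo
$\Ker\Psi$, this initial ideal is spanned by the nonreduced monomials.
It is therefore generated in degree $2$, and (d) applies.
\end{proof}

\begin{remark}
The only part of \cite[Theorem~3.3]{BBC} not yet covered is the
identity $\ini(J_S)=\KRS(J_S)$. It follows from Theorem~\ref{GB} and
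classical properties of KRS, taken with the conventions of \cite{BBC}.

Let $\Sigma$ be a standard bitableau, $w=\KRS(\Sigma)$, and let $w'$ be
the part of $w$ in the variables of $X_t$. The entries $\le t$ of the
left tableau of $\Sigma$ form the insertion tableau of $w'$. By
Greene's theorem \cite{Gr}, the total length of its first $e$ rows is
the largest degree of a divisor of $w'$ that is a product of at most
$e$ diagonals of minors. So $w\in\ini(J_t)^e$ if and only if this
length is $et$, that is, if and only if the first $e$ rows of the left
tableau begin with $1,\dots,t$.

By Theorem~\ref{GB}(2), KRS therefore maps the standard bitableaux
whose $k$th left row begins with $1,\dots,s_k$, for $k=1,\dots,v$,
bijectively onto the monomials of $\ini(J_S)$. These bitableaux lie in
$J_S$ by Laplace expansion, and standard bitableaux are linearly
independent. Counting dimensions in each degree, we see that they are a
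basis of $J_S$, and the identity follows.
\end{remark}

\end{document}
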